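\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\DeclareMathOperator{\GCD}{GCD}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Pf}{Pf}
\def\F{{\mathbb F}}
\def\St{{\rm St}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cS{{\mathcal S}}
\def\cX{{\mathcal X}}
\let\x=\times
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}

\title{\Large\bfseries On classification of Dillon--Budaghyan--Carlet APN hexanomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $r=2^m$ and $s=2^n$. Budaghyan and Carlet gave a sufficient condition for certain
hexanomials over $\F_{r^2}$, with terms of degrees $r+1$, $s+1$, $rs+1$, $rs+r$, $rs+s$
and $r+s$, to be almost perfect nonlinear (APN), and Bluher determined when the condition
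can be met. We let all six coefficients be arbitrary and find all the APN functions of
this shape, for every $m\ge4$ and every $n$. They are of Gold type or of Budaghyan--Carlet
type, and the bound $m\ge 4$ is sharp. The case $s=2$ classifies Dillon's APN hexanomials
over every field $\F_{r^2}$ with more than $64$ elements.

More generally, let $\GCD(m,n)=k$ and $m/k\ge7$. We prove that the same two types account
for all the hexanomials whose nonzero derivatives are $2^k$-to-one.
\end{abstract}

\section{Introduction}

The {\it derivatives} of a function $F$ on a finite field of characteristic two are the
maps $x\mapsto F(x+a)+F(x)$ with $a\ne0$. When all of them are two-to-one, $F$ is called
{\it almost perfect nonlinear} (APN).

Fix $m,n\ge1$, and put
$$r=2^m,\quad s=2^n,\quad k=\GCD(m,n),\quad q=2^k,\quad \ell=m/k,\quad K=\F_r,\quad L=\F_{r^2}.$$
We write $\Tr$ for the trace from $L$ to $K$, and $\tr$ and $\Nm$ for the trace and norm
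from $K$ to $\F_q$. Let $\mu_{r+1}\subset L^\x$ be the group of $(r+1)$-th roots of unity.
Our subject is the function on $L$ given by
\begin{equation}\label{Fdef}
F(x)=x(Ax^s+Bx^r+Cx^{rs})+x^s(Dx^r+Ex^{rs})+Gx^{(s+1)r},
\end{equation}
with arbitrary coefficients in $L$. The nonempty fibers of its derivatives have at least
$q$ elements. We call $F$ {\it optimal} if every derivative is exactly $q$-to-one. Thus $F$
is APN if and only if $k=1$ and $F$ is optimal.

Dillon \cite{Dillon} proposed the case $s=2$ of (\ref{Fdef}) as a source of APN functions.
Budaghyan and Carlet \cite{BC} proved that $F$ is optimal if
\begin{equation}\label{BCdef}
(A,B,C,D,E,G)=(1,1,c,c^r,d,1),\qquad d\notin K,
\end{equation}
and $y^{s+1}+cy^s+c^ry+1$ has no root in $\mu_{r+1}$. After partial results of Bracken,
Tan, and Tan \cite{BTT}, Bluher \cite{Bluher} showed that such a $c$ exists exactly when
$m>1$ and $n/m$ is not an odd integer, and that (\ref{BCdef}) contains optimal functions
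for all $m$ and $n$. G\"olo\u{g}lu \cite{G15} then described and counted the admissible~$c$.

There remains the question of which other coefficients work. The APN functions with
$B=E=0$ were classified by Chase and Lison\v{e}k \cite{CL} for $s=2$ and by
G\"olo\u{g}lu \cite{G23} for all $s$. For general $B$ and $E$, Bartoli, Grimaldi, and
St\u{a}nic\u{a} \cite{BGS} used the Lang--Weil bound to exclude many choices of
coefficients when $s=2$ and $r$ is large ($r\ge2^{20}$ in their key estimate). Some cases
were left open even there.

To state the answer, we say that $F$ has {\it Gold type} if $F(x)=M_1(M_2(x)^{t+1})$, where
$M_1,M_2$ are $K$-linear permutations of $L$, $t\in\{s,rs\}$, and $\F_t\cap L=\F_q$. We say
that $F$ has {\it BC type} if there is $\lambda\in L^\x$ such that
\begin{itemize}
\item[(a)] $\lambda G=(\lambda A)^r$ and $\lambda D=(\lambda C)^r$;
\item[(b)] $\Nm(\Tr(\lambda B))\ne\Nm(\Tr(\lambda E))$;
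\item[(c)] $Gy^{s+1}+Cy^s+Dy+A$ has no root in $\mu_{r+1}$.
\end{itemize}
When $k=1$, condition (b) says that exactly one of $\lambda B$, $\lambda E$ lies in $K$.
The functions of Budaghyan and Carlet have BC type with $\lambda=1$. Apart from the
normalization, the following is due to Gold \cite{Gold} and to Budaghyan and Carlet
\cite{BC}; see also \cite{Carlet}.

\begin{theorem}
If $F$ has Gold type or BC type, then $F$ is optimal.
\end{theorem}

Our results are converses to this theorem.

\begin{theorem}
Let $m\ge4$ and $n\ge 1$. Then $F$ is APN if and only if $\GCD(m,n)=1$ and $F$ has Gold
type or BC type.
\end{theorem}

The statement fails for $m=3$. The Kim function $x^3+x^{10}+ux^{24}$ on $\F_{64}$ is APN
for suitable $u$ and is inequivalent to a Gold function \cite{BDMW,G23}; it has $B=E=0$,
so it violates~(b).

For $m\ge4$ and $k=1$, Gold type forces $B=E=0$. So if $G=1$, as in \cite{BGS}, and
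$(B,E)\ne(0,0)$, then Theorem~2 says that $F$ is APN exactly when (c) holds, $A^{r+1}=1$,
$D=AC^r$, and precisely one of the equations $AB^r=B$, $AE^r=E$ holds. The theorem also
determines the possible classes under extended affine (EA) equivalence.

\begin{corollary}
Let $m\ge4$ and $\GCD(m,n)=1$, and fix one hexanomial $F_0$ as in {\rm(\ref{BCdef})} that
satisfies {\rm(c)}. Every APN function {\rm(\ref{Fdef})} is EA-equivalent to $x^{s+1}$,
$x^{rs+1}$, or $F_0$.
\end{corollary}

The existence theorem of \cite{Bluher} places no restriction on $k$, and the
classification also extends to every $k$.

\begin{theorem}
Let $m/k\ge7$. All derivatives of $F$ are $2^k$-to-one if and only if $F$ has Gold type or
BC type.
\end{theorem}

We do not settle the cases with $k\ge2$ and $m/k\le6$. In particular, we do not know whether
$7$ can be lowered to $4$.

The proof of Theorem~2 rests on Payne's classification of translation hyperovals
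\cite{Payne}, and does not use \cite{CL} or \cite{G23}. Payne's theorem is special to $q=2$.
For Theorem~3 we use instead the twisted characters of $\GL_2(K)$, introduced by Shintani
\cite{Shintani}, to reach character sums whose bounds do not depend on $s$. Determinantal
forms and twisted conjugacy have also been used to prove that particular families are APN,
by Shi, Qu, and Li \cite{SQL} and by Calderini \cite{Calderini}.

\section{Proof of Theorem 1}

We give the short proof in the notation that will be needed later. Let
$$\Delta(u,v)=F(u+v)+F(u)+F(v).$$
This is alternating and $\F_q$-bilinear, so $F$ is optimal if and only if
$\Delta(u,v)\ne0$ whenever $u,v$ are independent over $\F_q$. Put
$$P(x)=Ax^{s+1}+Cx^{rs+1}+Dx^{r+s}+Gx^{rs+r},\qquad [u,v]=\Tr(u^rv).$$
Taking $y=x^{r-1}$ shows that (c) holds if and only if $P$ has no root in $L^\x$. Also,
\begin{equation}\label{online}
\Delta(v,xv)=(x+x^s)P(v)\qquad(x\in K).
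\end{equation}

Call an additive map $\phi$ {\it semilinear} if $\phi(xv)=x^s\phi(v)$ for $x\in K$. Identify
$L$ with $K^2$ so that $[\ ,\ ]$ is the determinant, and let $\sigma v=v^\sigma$ be the
coordinatewise $s$-th power. A semilinear map has the form $\phi=T\sigma$ with $T$ a
$2\x2$ matrix, and
$$[\phi u,\phi v]=\delta(\phi)[u,v]^s,\qquad\text{where }\delta(\phi)=\det T.$$
For $\lambda\in L$, put $b_\lambda=\Tr(\lambda B)$, $e_\lambda=\Tr(\lambda E)$, and
$$\phi_\lambda(x)=(\lambda D+(\lambda C)^r)x^s+(\lambda G+(\lambda A)^r)x^{rs}.$$
These depend $K$-linearly on $\lambda$. The map $\phi_\lambda$ is semilinear, it vanishes
exactly when (a) holds, and $\Tr(\lambda P(v))=[v,\phi_\lambda v]$. Hence
$\omega_\lambda=\Tr(\lambda\Delta)$ is given by
\begin{equation}\label{omega}
\omega_\lambda(u,v)=[u,\phi_\lambda v]+[v,\phi_\lambda u]+b_\lambda[u,v]+e_\lambda[u,v]^s.
\end{equation}
We will often use that $x\mapsto x^{s-1}$ is a $(q-1)$-to-one map from $K^\x$ onto the
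kernel of $\Nm$. It follows that $y\mapsto by+ey^s$ permutes $K$ if and only if
$\Nm(b)\ne\Nm(e)$.

Now suppose that $F$ has BC type, that $v\ne0$, and that $\Delta(u,v)=0$. By (a), (b) and
(\ref{omega}), $[u,v]=0$, so $u=xv$ with $x\in K$. By (c) and (\ref{online}), $x\in\F_q$.
For Gold type it suffices to note that $uv^t+u^tv=0$ means $u/v\in\F_t\cap L$. This proves
Theorem~1.

\section{Proof of Theorem 2}

Write $\phi_\lambda=T_\lambda\sigma$, and define an alternating $K$-bilinear form on
$K^4=K^2\oplus K^2$ by
$$\Omega_\lambda\big((z,z'),(w,w')\big)=[z,T_\lambda w']+[w,T_\lambda z']
+b_\lambda[z,w]+e_\lambda[z',w'].$$
With $\hat v=(v,v^\sigma)$, we have $\omega_\lambda(u,v)=\Omega_\lambda(\hat u,\hat v)$. The
Pfaffian of $\Omega_\lambda$ is
$$\Pf(\lambda)=\delta(\phi_\lambda)+b_\lambda e_\lambda,$$
a quadratic form in $\lambda$ over $K$. Recall that an alternating form in four variables
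has Pfaffian zero exactly when it is a product $f\wedge g$ of linear forms, and that the
polar form of the Pfaffian is the wedge product.

An {\it eigenline} of a semilinear map $\phi$ is a line $Kv$ with $[v,\phi v]=0$. A nonzero
$\phi$ has at most $q+1$ eigenlines. Indeed, once one of them is moved to infinity, the
others are the solutions of a nontrivial equation $c_2y^s+c_1y+c_0=0$.

The first lemma applies to every $k$.

\begin{lemma}\label{basic}
Suppose that $\ell\ge2$ and $F$ is optimal.
\begin{itemize}
\item[\rm(i)] If $v\ne0$ and $\lambda\ne0$, then $P(v)\ne0$ and $\omega_\lambda(v,\cdot)\ne0$.
\item[\rm(ii)] If $\phi_\lambda=0$ for some $\lambda\ne0$, then $F$ has BC type.
\item[\rm(iii)] If $F$ does not have BC type, then neither $\delta(\phi_\lambda)$ nor
$\Pf(\lambda)$ vanishes for all $\lambda$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Otherwise the kernel of $\Delta(v,\cdot)$ has at least $r>q$ elements.

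(ii) Conditions (a) and (c) hold. If (b) fails, then $y\mapsto b_\lambda y+e_\lambda y^s$ is
not onto, and after scaling $\lambda$ by an element of $K^\x$ we have
$\tr\circ\,\omega_\lambda=0$. Let $\lambda'$ range over an $\F_q$-complement of
$\F_q\lambda$ in $L$. The Pfaffian of the $\F_q$-bilinear form
$\tr\circ\,\omega_{\lambda'}$ is homogeneous of degree $\ell$ in $2\ell-1>\ell$ variables.
By Chevalley's theorem there are $\lambda'\ne0$ and $v\ne0$ with
$\tr\omega_{\lambda'}(v,\cdot)=0$. The image of $\Delta(v,\cdot)$ then has codimension at
least two over $\F_q$, which contradicts optimality.

(iii) By (ii), the $T_\lambda$ form a two-dimensional space. If they are all singular, they
share a kernel or an image. This gives a common eigenline $Kv$ of the $\phi_\lambda$, so
$P(v)=0$, contrary to (i). If $\Pf$ vanishes identically, then the $\Omega_\lambda$ have a
common linear factor $f$. Then $\Delta$ vanishes on $\{v:f(\hat v)=0\}$, which has at least
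$r>q$ elements.
\end{proof}

Payne's theorem \cite{Payne} states that if $p$ is an additive permutation of $\F_{2^d}$ and
$p(x)/x$ is injective on $\F_{2^d}^\x$, then $p(x)=ax^{2^j}$ with $\GCD(j,d)=1$. We use it in
the following form, familiar from the theory of scattered linear sets.

\begin{lemma}\label{payne}
Let $d\ge2$, and let $f,g$ be additive maps of $\F_{2^d}$ with $f(u)g(v)\ne f(v)g(u)$ for all
distinct nonzero $u,v$. Then the $\F_{2^d}$-span of $f$ and $g$ has a basis $f_0,f_0^{2^j}$,
where $f_0$ is an additive permutation and $\GCD(j,d)=1$.
\end{lemma}

\begin{proof}
The $2^d-1$ points $(f(u):g(u))$, $u\neq0$, are well defined and distinct, so two points of
the projective line are missed. Change the basis of the span so that these are $0$ and
$\infty$. Then $f$ and $g$ are permutations, and Payne's theorem applies to $g\circ f^{-1}$.
\end{proof}

For the rest of this section, let $m\ge4$ and let $F$ be APN, so that $k=1$. Theorem~2
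follows from Theorem~1 and the next two lemmas.

\begin{lemma}
If $\Pf(\lambda)\ne0$ for all $\lambda\ne0$, then $F$ has Gold type.
\end{lemma}

\begin{proof}
Let $\lambda_1,\lambda_2$ be a $K$-basis of $L$. There is $\zeta\in L\setminus K$ for which
$\Omega_{\lambda_1}+\zeta\Omega_{\lambda_2}$ has Pfaffian zero. The map
$M(z)=\Tr(\lambda_1z)+\zeta\Tr(\lambda_2z)$ is a $K$-linear permutation of $L$, and
$$M(\Delta(u,v))=f(u)g(v)+f(v)g(u),$$
where $f(x),g(x)$ are $L$-linear combinations of $x,x^r,x^s,x^{rs}$. Take $f_0$ and $j$ from
Lemma~\ref{payne}, with $d=2m$. Let $I$ be the set of residues mod $m$ of those $i$ for which
$x^{2^i}$ occurs in $f_0$. Both $I$ and $I+j$ lie in $\{0,n\}$, and $I\ne I+j$ because $j$
generates ${\mathbb Z}/m$. After interchanging $f_0$ and $f_0^{2^j}$ if necessary, $I=\{0\}$
and $j\equiv n\pmod m$. So $f_0$ is $K$-linear, and we may take $t=2^j\in\{s,rs\}$.

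It follows that $M\circ F+cf_0^{t+1}$ is additive for some $c\in L^\x$. This function is a
combination of the six monomials in (\ref{Fdef}), whose exponents mod $r^2-1$ have binary
weight two. Hence it is zero.
\end{proof}

\begin{lemma}
If $\Pf(\lambda)=0$ for some $\lambda\ne0$, then $F$ has BC type.
\end{lemma}

\begin{proof}
Suppose not. By Lemma~\ref{basic}, $\phi_{\lambda'}\ne0$ for all $\lambda'\ne0$. The form
$\Omega_\lambda$ spans $\bigwedge^2W$ for some two-dimensional space $W$ of linear forms on
$K^4$. Fix $\lambda'\notin K\lambda$ and put $\Omega'=\Omega_{\lambda'}$. Identify
$\bigwedge^4(K^4)^*$ with $K$, and for $h\in W$ define $p_h\in K^4$ by
$$f(p_h)=f\wedge h\wedge\Omega'\quad\text{for all linear forms } f.$$
Let $h\ne0$. The group $U_h=\{v:h(\hat v)=0\}$ has at least $r$ elements, and
$\Omega_\lambda$ vanishes on $\ker h$. Therefore
\begin{equation}\label{Uh}
\Omega'(\hat u,\hat v)\ne0\quad\text{for all distinct nonzero }u,v\in U_h.
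\end{equation}
In particular, the restriction of $\Omega'$ to $\ker h$ is nonzero. So $p_h\ne0$, and $p_h$
spans the radical of this restriction. Write
$$h(z,z')=\xi_h\cdot z+\eta_h\cdot z',\qquad p_h=(w_h,w'_h).$$
The four vectors $\xi_h,\eta_h,w_h,w'_h\in K^2$ depend linearly on $h$.

\smallskip\noindent{\it Step 1: none of the four vanishes for all $h$.}
Let $W'$ be the space of linear forms in $z'$ alone. No nonzero combination of
$\Omega_\lambda$ and $\Omega'$ lies in $\bigwedge^2W'$, since its $\phi$ would be zero. Thus
$W\ne W'$, and $\xi_h$ is not always zero. If $w'_h$ is always zero, then $\Omega'$ is
orthogonal to $W\wedge W'$ under the wedge product. When $W\cap W'=0$, this gives
$\Omega'\in\bigwedge^2W+\bigwedge^2W'$, which we have just excluded. When
$\dim(W+W')=3$, it gives $\Omega'\in\bigwedge^2(W+W')$. Then all $h\wedge\Omega'$ lie in the
line $\bigwedge^3(W+W')$, so $p_h=0$ for some $h\ne0$, which is also impossible. The same
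argument with $z$ in place of $z'$ handles $\eta_h$ and $w_h$.

\smallskip\noindent{\it Step 2: the position of $p_h$.}
Suppose $\xi_h^\sigma$ and $\eta_h$ are independent. Then
$$z_0=\eta_h^{\sigma^{-1}}\cdot z,\qquad z_1=\xi_h\cdot z=\eta_h\cdot z',\qquad
z_2=\xi_h^\sigma\cdot z'$$
are coordinates on $\ker h$, and the vectors $\hat v$ with $v\in U_h$ are the triples
$(x,x^s,x^{s^2})$, $x\in K$. Write $\Omega'=f\wedge g$ on $\ker h$. By (\ref{Uh}) and
Lemma~\ref{payne}, the span of $f$ and $g$, regarded as functions of $x$, has a basis
$f_0,f_0^{s^j}$ with $f_0$ a permutation and $\GCD(j,m)=1$.

Let $I$ be the set of $i\in{\mathbb Z}/m$ for which $x^{s^i}$ occurs in $f_0$. Then $I$ and
$I+j$ are different subsets of $\{0,1,2\}$. Since $m\ge4$, this excludes $I=\{0,1,2\}$ and
$I=\{0,2\}$. If $I=\{i,i+1\}$, then $f_0$ has a nonzero root, because $\GCD(s-1,r-1)=1$. So
$f_0$ is a monomial, and $f,g$ span the same space as two of the $z_i$. Hence exactly one of
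$z_0,z_1,z_2$ is nonzero at $p_h$. In particular,
\begin{equation}\label{alt}
\big(w'_h=0\ \text{ or }\ \eta_h\cdot w_h^\sigma=0\big)\quad\text{and}\quad
\big(w_h=0\ \text{ or }\ \xi_h^\sigma\cdot w'_h=0\big).
\end{equation}

\smallskip\noindent{\it Step 3: varying $h$.}
Consider the sesquilinear forms on $W$ given by
$$d_0(h,h')=[\eta_h,\xi_{h'}^\sigma],\qquad d_1(h,h')=\eta_h\cdot w_{h'}^\sigma,\qquad
d_2(h,h')=w'_h\cdot\xi_{h'}^\sigma.$$
By the bound on eigenlines, if $d_i\ne0$ then $d_i(h,h)=0$ on at most three of the $r+1$ lines
of $W$. By Step~1, each of $w_h$ and $w'_h$ vanishes on at most one line. Since $r+1>7$,
(\ref{alt}) shows that $d_0=0$ or $d_1=d_2=0$. In either case, Step~1 implies that
$h\mapsto\xi_h$ and $h\mapsto\eta_h$ both have rank one. So $W$ has a basis of the form
$h_1=\xi\cdot z$, $h_2=\eta\cdot z'$.

Take $v\ne0$ with $\xi\cdot v=0$. As $\omega_\lambda(v,\cdot)\ne0$, we have
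$\eta\cdot v^\sigma\ne0$. Hence $d_0\ne0$, and so $d_1=d_2=0$. Now $h_1(p_{h_1})=0$ gives
$w_{h_1}\in Kv$, and then $d_1=0$ gives $w_{h_1}=0$, while $d_2=0$ gives
$w'_{h_1}\in Kv^\sigma$. The two-dimensional subspace $Kv\oplus Kv^\sigma$ of $\ker h_1$
therefore contains $p_{h_1}$, and $\Omega'$ vanishes on it. Since $U_{h_1}=Kv$, this
contradicts (\ref{Uh}).
\end{proof}

\begin{proof}[Proof of the Corollary]
Let $F$ have BC type, and complete $\lambda$ to a basis $\lambda,\lambda'$. The component
$\Tr(\lambda F(v))$ is an additive permutation applied to $v^{r+1}$. The component
$\Tr(\lambda'F(v))$ is $f(v)=\Tr(\lambda'P(v))$ plus an additive function of $v^{r+1}$.
Writing $v=(x,y)$, we see that $F$ is EA-equivalent to Carlet's function $(xy,f(x,y))$
\cite{Carlet}. Here $f$ is a combination of $x^{s+1},x^sy,xy^s,y^{s+1}$ with no nontrivial
zero. For $k=1$, G\"olo\u{g}lu and K\"olsch \cite[Lemma B.2]{GK} showed that all such $f$
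lie in one orbit of $K^\x\x\GL_2(K)$. A linear substitution changes $xy$ only by a nonzero
factor and additive terms. So all functions of BC type are EA-equivalent, and Theorem~2
gives the result.
\end{proof}

\section{Proof of Theorem 3}

In view of Theorem~2, we assume from now on that $q\ge4$ and $\ell\ge7$.

\subsection{Twisted characters}

Let $\Gamma=\GL_2(K)$. The semilinear permutations form the coset $\Gamma\sigma$ of the group
$\Gamma\rtimes\langle\sigma\rangle$. For $\phi\in\Gamma\sigma$, let $\nu(\phi)$ be its number
of eigenlines and $\gamma(\phi)$ the order of its centralizer in $\Gamma$. We claim that
\begin{equation}\label{cent}
\sqrt{\gamma(\phi)}\le q+(q-2)\nu(\phi).
\end{equation}
By Galois descent, the matrices commuting with $\phi$ are an $\F_q$-form of the $K$-algebra of
matrices commuting with the linear map $\phi^\ell$. So $\gamma(\phi)<q^2$ unless $\phi^\ell$
is a scalar. Such a scalar commutes with $\phi$, so it equals $\Nm(a)$ for some $a$, and then
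$a^{-1}\phi$ fixes a basis. In that case $\nu(\phi)=q+1$ and
$\gamma(\phi)=\gamma(\sigma)=(q^2-1)(q^2-q)\le(q^2-2)^2$. This proves (\ref{cent}).

Call an irreducible complex representation $\rho$ of $\Gamma$ {\it stable} if $\sigma$
preserves its isomorphism class. It then extends to $\Gamma\rtimes\langle\sigma\rangle$. Let
$\chi_\rho$ be the character of an extension, with $\chi_1=1$ for the trivial representation.
On $\Gamma\sigma$ it is unique up to a constant factor of modulus one. For
$\phi,\psi\in\Gamma\sigma$, computing the trace of $x\mapsto\psi x\phi^{-1}$ on
${\mathbb C}[\Gamma]=\bigoplus{\rm End}(\rho)$ gives
\begin{equation}\label{orth}
\#\{g\in\Gamma:g\phi g^{-1}=\psi\}=\sum_{\rho\text{ stable}}\overline{\chi_\rho(\phi)}\,\chi_\rho(\psi).
\end{equation}
In particular, $\sum_\rho|\chi_\rho(\phi)|^2=\gamma(\phi)$.

We recall the character table of $\Gamma$ \cite[\S6]{BH}. Let $\cB$ be $K\x K$ or $L$, and let
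$\Theta$ be a character of $\cB^\x$. For nonscalar $g\in\Gamma$, put
$$R_\Theta(g)=\sum\Theta(w),$$
where $w$ runs over the elements of $\cB$ whose trace and norm over $K$ are the trace and
determinant of $g$. If $\cB=K\x K$ and $\Theta=(\chi_1,\chi_2)$, this is the character of the
induced representation $\pi(\chi_1,\chi_2)$, of dimension $r+1$. That representation is
irreducible if $\chi_1\ne\chi_2$, while $\pi(\chi,\chi)$ is the sum of $\chi\circ\det$ and
the twisted Steinberg representation $\St\otimes\chi$. If $\cB=L$ and $\Theta\ne\Theta^r$,
then $-R_\Theta$ is the character of a cuspidal representation, of dimension $r-1$. These are
all the irreducible representations.

Let $\cX$ be the group of the $q-1$ characters of $K^\x$ that factor through $\Nm$, that is,
that satisfy $\chi^s=\chi$. There are $q^2-1$ stable representations, of two kinds:
\begin{itemize}
\item[(I)] the constituents of $\pi(\chi_1,\chi_2)$ with $\chi_1,\chi_2\in\cX$;
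\item[(II)] $(q^2-q)/2$ others. For $\ell$ even these are the $\pi(\chi,\chi^s)$ with
$\chi^{s^2}=\chi\ne\chi^s$. For $\ell$ odd they are the cuspidal representations with
$\Theta^s\in\{\Theta,\Theta^r\}$.
\end{itemize}
In case (I), inducing from the stabilizer of a line in $\Gamma\rtimes\langle\sigma\rangle$
extends $\pi(\chi_1,\chi_2)$. The character of this extension at $\psi\in\Gamma\sigma$ is
\begin{equation}\label{induced}
\sum_{Kv:\ \psi v=av}\chi_1(a)\,\chi_2(\delta(\psi)/a),
\end{equation}
a sum over the eigenlines of $\psi$. The next lemma serves when no such formula is at hand.
It reduces twisted sums to spherical functions, of the sort estimated by Katz \cite{Katz}.

\begin{lemma}\label{untwist}
Let $\theta\in\Gamma\sigma$ normalize a subgroup $H$ of $\Gamma$, and let $\rho$ be stable.
Suppose $\theta$ acts as a scalar on the space $\rho^H$ of $H$-fixed vectors, as it does if
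$\dim\rho^H\le1$. Then for $g\in\Gamma$,
$$\Big|\sum_{h\in H}\chi_\rho(hg\theta)\Big|=\Big|\sum_{h\in H}\chi_\rho(hg)\Big|.$$
\end{lemma}

\begin{proof}
The operator $Q=\sum_h\rho(h)$ has image $\rho^H$, so $\rho(\theta)Q=cQ$ with $|c|=1$. The two
sums are the traces of $\rho(g)\rho(\theta)Q$ and $\rho(g)Q$.
\end{proof}

We need Weil's bound in the following form (see \cite{Deligne}). Let $U$ be a curve over $K$,
obtained by removing $d$ geometric points from a smooth, geometrically irreducible, projective
curve of genus zero. Let $w$ be a $K$-morphism from $U$ to the torus $\cB^\x$, with components
$w_1,w_2$ over $\overline K$. Put $(\Theta_1,\Theta_2)=\Theta$ if $\cB=K\x K$, and
$(\Theta_1,\Theta_2)=(\Theta,\Theta^r)$ if $\cB=L$. If
$\Theta_1^{{\rm ord}\,w_1}\Theta_2^{{\rm ord}\,w_2}\ne1$ at one of the removed points, then
\begin{equation}\label{weil}
\Big|\sum_{x\in U(K)}\Theta(w(x))\Big|\le(d-2)\sqrt r.
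\end{equation}

Call a M\"obius transformation $M(Y)$ {\it general} if it is not of the form $cY^{\pm1}$. Then
each of $Y$ and $M(Y)$ has a simple zero or pole at which the other is a unit. So on a curve
given geometrically by $w_2=M(w_1)$ with $M$ general, (\ref{weil}) gives the bound $2\sqrt r$
for every $\Theta\ne1$. For a general $M$ defined over $K$, let
$$J_M(\chi_1,\chi_2)=\sum\chi_1(M(Y))\chi_2(Y),$$
summed over the $Y\in K^\x$ with $M(Y)\in K^\x$. Then
\begin{equation}\label{J}
\begin{gathered}
J_M(1,1)\in\{r-3,r-2\},\\
|J_M(\chi_1,\chi_2)|\le
\begin{cases}2&\text{if exactly one $\chi_i$ is trivial,}\\
2\sqrt r&\text{if neither is trivial.}\end{cases}
\end{gathered}
\end{equation}
(When exactly one is trivial, $J_M$ is a complete character sum with at most two terms
omitted.)

\begin{lemma}\label{count}
Let $\phi\in\Gamma\sigma$, and let $b,\epsilon\in K$ satisfy $(b,\epsilon)\ne(0,0)$ and
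$b\epsilon\ne1$. Let $Z$ be the number of $v$ such that $[v,\phi v]\ne0$ and
$\phi^2v=\beta v+(b^s+\epsilon\beta)\phi v$ for some $\beta\in K$. Then
$$|Z-(r-1)|\le2(q-1)\sqrt{(r+1)\gamma(\phi)}.$$
\end{lemma}

\begin{proof}
Let $v_1,v_2$ be the standard basis. For $\beta\in K^\x$, define $\psi_\beta\in\Gamma\sigma$ by
$\psi_\beta v_1=v_2$ and $\psi_\beta v_2=\beta v_1+(b^s+\epsilon\beta)v_2$. Then $Z$ counts the
bases in which $\phi$ has the matrix of some $\psi_\beta$. By (\ref{orth}),
$$Z=\sum_\rho\overline{\chi_\rho(\phi)}S_\rho,\qquad\text{where }
S_\rho=\sum_{\beta\ne0}\chi_\rho(\psi_\beta).$$
Since $\delta(\psi_\beta)=\beta$, we have $S_1=r-1$, and $S_\rho=0$ for the other $q-2$ stable
representations of dimension one.

An eigenline of $\psi_\beta$ is spanned by a vector $Yv_1+v_2$. Its eigenvalue $a$ satisfies
$a=Y^s+b^s+\epsilon\beta$ and $\beta=Ya$. Equivalently, $Y$, $Y+b$ and $1+\epsilon Y$ are
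nonzero, $a=(Y+b)^s/(1+\epsilon Y)$, and $\beta=Ya$. As $\chi_1^s=\chi_1$, the sum of
(\ref{induced}) over the $\psi_\beta$ is $J_M(\chi_1,\chi_2)$, where
$M(Y)=(Y+b)/(1+\epsilon Y)$ is general. By (\ref{J}), $|S_\rho|\le2$ for the $q-1$
representations $\St$ and $\pi(\chi,1)$, $\chi\ne1$, and $|S_\rho|\le2\sqrt r$ for the
remaining ones of kind~(I).

Now let $\rho$ be of kind (II). In the basis $v_1+\epsilon v_2,\,v_2$, we have
$$\psi_\beta=\begin{pmatrix}\beta&0\\0&1\end{pmatrix}g\,\theta,\qquad
g=\begin{pmatrix}\epsilon^s&1\\(1+b\epsilon)^s&b^s\end{pmatrix},$$
where $\theta$ is the semilinear map fixing this basis. It normalizes
$H=\{{\rm diag}(\beta,1)\}$, and the character table gives $\dim\rho^H=1$. The matrix
${\rm diag}(\beta,1)g$ is nonscalar, with determinant $\beta$ and trace
$b^s+\epsilon^s\beta$. By Lemma~\ref{untwist}, $|S_\rho|=|\sum\Theta(w)|$, summed over the
$w\in\cB^\x$ with $w_1+w_2=b^s+\epsilon^sw_1w_2$. This curve is
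$w_2=(w_1+b^s)/(1+\epsilon^sw_1)$, so again $|S_\rho|\le2\sqrt r$.

Altogether, $\sum_{\rho\ne1}|S_\rho|^2\le4(q-1)+4r(q-1)^2\le4(q-1)^2(r+1)$. The lemma follows
from the Cauchy--Schwarz inequality.
\end{proof}

\subsection{The case $(B,E)\ne(0,0)$}

Suppose that $F$ is optimal but not of BC type. We derive a contradiction. For $\lambda\ne0$,
let $N(\lambda)$ be the number of pairs $(c,v)\in K^\x\x L^\x$ such that
$\tr(c\,\omega_\lambda(v,\cdot))=0$. For each $v\ne0$, the image of $\Delta(v,\cdot)$ is
annihilated by exactly $q-1$ nonzero $\F_q$-linear functionals. Also, since $P(v)\ne0$, the
line $Kv$ is an eigenline of $\phi_\lambda$ for exactly one class $\lambda\in L^\x/K^\x$. So,
writing $\nu_\lambda$ for the number of eigenlines of $\phi_\lambda$,
\begin{equation}\label{totals}
\sum_{\lambda\in L^\x/K^\x}N(\lambda)=(q-1)(r^2-1),\qquad
\sum_{\lambda\in L^\x/K^\x}\nu_\lambda=r+1.
\end{equation}

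Call $\lambda$ {\it good} if $\delta(\phi_\lambda)\ne0$, $\Pf(\lambda)\ne0$, and
$(b_\lambda,e_\lambda)\ne(0,0)$. By Lemma~\ref{basic}(iii), at most five classes are not good.
Fix a good $\lambda$, drop it from the subscripts, and put $\delta=\delta(\phi)$. Two sorts of
vectors $v$ contribute to $N(\lambda)$.

First suppose $p=[v,\phi v]\ne0$, and write $\phi^2v=\beta v+\alpha\phi v$. Computing
$[\phi v,\phi^2v]$ gives $\beta=\delta p^{s-1}$. By (\ref{omega}),
$$\omega(v,xv+y\phi v)=p\,\big(x+x^s+by+(\alpha+e\beta/\delta)y^s\big)\qquad(x,y\in K).$$
If $\alpha+e\beta/\delta=b^s$, then $(c,v)$ is counted whenever $cp\in\F_q^\x$. These vectors
therefore contribute at least $(q-1)Z$, where $Z$ is as in Lemma~\ref{count} with
$\epsilon=e/\delta$. The hypotheses of that lemma hold because $\lambda$ is good.

Next suppose $\phi v=av$. Choose $w$ with $[v,w]=1$, and put $a'=[v,\phi w]$, so that
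$aa'=\delta$. Then
$$\omega(v,xv+yw)=(a+b)y+(a'+e)y^s.$$
Replacing $(v,w)$ by $(zv,w/z)$, with $z\in K^\x$, replaces $(a,a')$ by $(aY,a'/Y)$, where
$Y=z^{s-1}$. As $\lambda$ is good, $M(Y)=(aY+b)/(eY+a')$ is a general M\"obius transformation.
If $M(Y)$ has norm one, then $\omega(zv,\cdot)$ is not onto $K$, so $zv$ is counted with at
least $q-1$ values of $c$. By (\ref{J}), each eigenline contributes at least
\begin{align*}
(q-1)^2\,\#\{Y:\Nm(Y)=\Nm(M(Y))=1\}&=\sum_{\chi_1,\chi_2\in\cX}J_M(\chi_1,\chi_2)\\
&\ge r-4q-2(q-2)^2\sqrt{r+1}.
\end{align*}

Adding the contributions, and using Lemma~\ref{count} and (\ref{cent}), we obtain
\begin{equation}\label{lower}
N(\lambda)\ge(q-1)(r-1)+\kappa_1\nu_\lambda-\kappa_0,
\end{equation}
where
$$\kappa_0=2q(q-1)^2\sqrt{r+1},\qquad
\kappa_1=r-4q-2(q-2)\big((q-1)^2+q-2\big)\sqrt{r+1}.$$
If $\lambda$ is not good, then $\phi_\lambda$ is still nonzero, so $\nu_\lambda\le q+1$ and the
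right side of (\ref{lower}) is at most $2qr$. Summing over all classes and comparing with
(\ref{totals}) gives
\begin{equation}\label{final}
(r+1)(\kappa_1-\kappa_0)\le10qr.
\end{equation}
On the other hand, $\kappa_1-\kappa_0=r-4q-\kappa\sqrt{r+1}$, where
$\kappa=4(q-1)^3+2(q-2)^2$. We have $\kappa+4\le q^{7/2}\le\sqrt r$. Indeed, the first
inequality reads $120\le128$ for $q=4$ and $1448^2\le2^{21}$ for $q=8$, and it follows from
$\kappa+4\le4q^3$ for $q\ge16$. Therefore
$$\kappa_1-\kappa_0\ge r-4q-(\sqrt r-4)(\sqrt r+1)>3\sqrt r-4q>10q,$$
which contradicts (\ref{final}).

\subsection{The case $B=E=0$}

Let $F=P$ be optimal. We show that it has Gold type. It does not have BC type, so by
Lemma~\ref{basic} the space $\Pi=\{\phi_\lambda:\lambda\in L\}$ has dimension two, and $\delta$
does not vanish identically on it. Moreover,
\begin{equation}\label{nonil}
\phi^2\ne0\quad\text{for all nonzero }\phi\in\Pi,
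\end{equation}
since otherwise a vector $v$ spanning the kernel and image of $\phi=\phi_\lambda$ would satisfy
$\omega_\lambda(v,\cdot)=0$.

The polar form $\langle\ ,\ \rangle$ of $\delta$ is nondegenerate on the four-dimensional space
of semilinear maps, and
$$\langle\phi,\psi\rangle[u,v]^s=[\phi u,\psi v]+[\psi u,\phi v].$$
Let $\cS=\Pi^\perp$. If some $\psi\in\cS$ fixed a basis $u,v$, then all $\omega_\lambda(u,v)$
would vanish. Hence
\begin{equation}\label{noconj}
\cS\text{ contains no $\Gamma$-conjugate of }\sigma.
\end{equation}
If $\delta$ vanished on $\cS$, we would have $\cS=\cS^\perp=\Pi$. So $\cS$ contains a
permutation $\psi_0$. Thus $\cS=\cA\psi_0$, where $\cA$ is a two-dimensional space of matrices
containing $1$, and hence an algebra. Also $\Pi=\cA^\perp\psi_0$, where the complement is taken
for the polar form of the determinant.

\smallskip\noindent{\it Step 1: $\cA$ has no nonzero nilpotent.}
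Suppose $\cA=K[\iota]$ with $\iota^2=0$. Then $\cA^\perp=\cA$, as the characteristic is two. Let
$v_2$ span $\ker\iota$, and put $v_1=\psi_0^{-1}v_2$. These vectors are independent, by
(\ref{nonil}) applied to $\iota\psi_0$. Write $\psi_0v_2=\beta v_1+\alpha_0v_2$, so
$\beta\neq0$. For $c\in K^\x$ and $x\in K$, the map $\psi=c(1+x\iota)\psi_0\in\cS$ satisfies
$$\psi^2v_1=c^{s+1}\beta v_1+\alpha\,\psi v_1,$$
where $\alpha$ runs through $K$ as $x$ does. Choose $c$ with $\Nm(c)^2\Nm(\beta)=1$. Then
$c^{s+1}\beta=p^{s-1}$ for some $p\ne0$.

The quadratic form $\tr(pz^{s+1})$ has $\ell\ge3$ variables over $\F_q$, so it has a zero
$z\in K^\x$. Write $pz^{s+1}=y+y^s$. The vector $v=(1/z,y/z)$ has $[v,\sigma v]=p$, and so
$\sigma^2v=p^{s-1}v+\alpha'\sigma v$ for some $\alpha'$. Taking $\alpha=\alpha'$ makes $\psi$
conjugate to $\sigma$, contrary to (\ref{noconj}).

\smallskip\noindent{\it Step 2: the degenerate positions.}
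By Step~1, $\cA$ is isomorphic to $K\x K$ or to $L$. In the first case, choose a basis in which
$\cA$ is diagonal, let $\theta\in\Gamma\sigma$ fix this basis, and write $\psi_0=g\theta$ with
$g=(g_{ij})$. Here $\cA^\perp$ consists of the antidiagonal matrices. If $g_{12}g_{21}=0$, then
$\Pi$ violates (\ref{nonil}). If $g_{11}=g_{22}=0$, then $\Pi=\cA\theta$ has a common
eigenline, contrary to Lemma~\ref{basic}(i).

In the second case, a $K$-linear change of variable in $F$ lets us assume that $\cA$ is $L$,
acting by multiplication. Put $\theta(x)=x^s$, and write $\psi_0=g\theta$ with
$g(x)=g_{11}x+g_{12}x^r$. The coordinates $x,x^r$ diagonalize $\cA$ over $L$, and in them $g$
has the matrix $(g_{ij})$ with $g_{21}=g_{12}^r$ and $g_{22}=g_{11}^r$. If $g_{11}g_{12}=0$,
then $\cS=\{cx^t:c\in L\}$ and $\Pi=\{cx^{rt}:c\in L\}$ for some $t\in\{s,rs\}$. The functions
$\Tr(\lambda F)$ then make up the same space as the functions $\Tr(\lambda x^{t+1})$. So
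$F=M_1(x^{t+1})$ for a $K$-linear permutation $M_1$. Optimality gives $\F_t\cap L=\F_q$, and
$F$ has Gold type.

In both cases it remains only to rule out
\begin{equation}\label{generic}
g_{12}g_{21}\ne0,\qquad(g_{11},g_{22})\ne(0,0).
\end{equation}

\smallskip\noindent{\it Step 3: the general position.}
Assume (\ref{generic}). Let $H=\cA^\x$, which is normalized by $\theta$, and put
$S_\rho=\sum_{h\in H}\chi_\rho(hg\theta)$. By (\ref{orth}) and (\ref{noconj}),
\begin{equation}\label{zero}
\sum_\rho\overline{\chi_\rho(\sigma)}S_\rho=0.
\end{equation}
Here $S_1\ge(r-1)^2$, and $S_\rho=0$ unless the scalars act trivially in $\rho$. Since $r-1$ is
odd, each stable representation has exactly one twist by $\cX$ in which they do. This leaves
$q$ nontrivial representations. Each is $\St$ or has character $\pm R_\Theta$ with
$\Theta_2=\Theta_1^{-1}\ne1$. We claim that each satisfies
\begin{equation}\label{Sbound}
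|S_\rho|\le(r-1)(4\sqrt r+1).
\end{equation}

The character table gives $\dim\rho^H\le1$, except when $\rho=\St$ and $\cA\cong K\x K$. In that
case $\rho^H$ consists of functions on the projective line that are constant on the three
$H$-orbits, and $\theta$ preserves each orbit. So Lemma~\ref{untwist} always applies, and
$|S_\rho|=(r-1)|\sum\chi_\rho(T)|$, where $T$ runs over $Hg$ modulo scalars.

By (\ref{generic}), no such $T$ is scalar and at most one has trace zero. That one contributes
at most $1$ in absolute value. Normalize the others to have trace one. The sum of
$R_\Theta(T)$ over them is the sum of $\Theta(w)$ over the $K$-points of the curve $U$ of pairs
$(T,w)$, where $T\in\cA g$ and $w\in\cB$ both have trace one and $w$ has norm $\det T\ne0$. Over
$\overline K$, write $T={\rm diag}(x,y)g/\tau$ with $\tau=g_{11}x+g_{22}y$, and write
$w_1=z/\tau$, $w_2=(z+\tau)/\tau$. Then $U$ is the projective conic
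$$z^2+\tau z+xy\det g=0$$
with its points on the lines $\tau=0$, $z=0$, $z=\tau$ removed. The partial derivatives vanish
only at $(x:y:z)=(g_{22}:g_{11}:\det g)$, where the left side equals
$g_{12}g_{21}\det g\ne0$. So the conic is smooth, and at most six points are removed.

The function $w_1/w_2=z/(z+\tau)$ is nonconstant of degree at most two, so it has a zero of
order one or two. As $\Theta_1\ne1$ has odd order, (\ref{weil}) bounds the sum by $4\sqrt r$.
For $\St$, whose character is $R_{(1,1)}-1$, the sum is $|U(K)|$ minus the number of normalized
$T$. These two numbers lie in $[r-5,r+1]$ and $[r-2,r]$, so they differ by at most $5$. This
proves (\ref{Sbound}).

Finally, $\sqrt{q\gamma(\sigma)}\le q^2\sqrt{q-1}\le\sqrt{3r}/8$, because $q\ge4$ and
$r\ge q^7$. By (\ref{zero}), (\ref{Sbound}) and the Cauchy--Schwarz inequality,
$$r-1\le(4\sqrt r+1)\sqrt{q\gamma(\sigma)}\le\tfrac{\sqrt3}{2}\,r+\tfrac{\sqrt3}{8}\sqrt r.$$
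This is false for $r\ge4^7$. So (\ref{generic}) cannot occur, and Theorem~3 is proved.

\end{document}
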